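# A short proof of Schippa's weighted decoupling inequality for the parabola

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schippa proved an $\ell^2L^6$ decoupling inequality for the parabola with fractal weights, using a fractal bilinear Kakeya estimate inside the Bourgain–Demeter iteration. We give a short, self-contained proof of a stronger statement. The fractal hypothesis is used once, to replace the weight by a band-limited average of its translates. We prove decoupling for that weight directly, from Hölder's inequality and one orthogonality relation. No decoupling theorem, Kakeya estimate, wave packet decomposition or rescaling is used. We also show that Schippa's exponent is sharp.

## 1. Introduction

Throughout, $R\ge1$ and $N=R^{1/2}$. We write $\|F\|_{L^6(w)}^6=\int_{\mathbb R^2}|F|^6w$ and $w(Q)=\int_Qw$. The *spectrum* of $F$ is the support of $\widehat F(\zeta)=\int e^{-ix\cdot\zeta}F(x)\,dx$. The Fourier projection to $I\times\mathbb R$ is denoted $P_I$.

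Let $0<\alpha\le1$. Schippa [S] considers a measurable weight $w\ge0$ on $\mathbb R^2$ and a Borel measure $\mu$ on $\mathbb R$ with the following properties. Here $J\subset J'$ are intervals and $D,D_1,D_2\ge1$.

* **(H1)** $\mu(J')\le D\mu(J)$ if $|J'|=2|J|$ and $1\le|J|\le R$.
* **(H2)** $D_1^{-1}w(Q)\le M\mu(J)\le D_1w(Q)$ for every square $Q=\tilde J\times J$ of side $M\ge1$.
* **(H3)** $\mu(J)\le D_2M^{-\alpha/2}\mu(J')$ if $|J|=\nu^{-2}M^{1/2}$ and $|J'|=\nu^{-2}M$, where $R^{-1/2}\le\nu\le1$ and $1\le M\le\nu R^{1/2}$.

The main result of that paper is the following.

**Theorem 1** ([S, Theorem 1.4]). *Assume (H1)–(H3). Let $F$ have spectrum in the $R^{-1}$-neighbourhood of $\{(\xi,\xi^2):|\xi|\le1\}$. Let $\mathbb I$ be a finitely overlapping cover of $[-1,1]$ by intervals of length $R^{-1/2}$. Then there are countable convex combinations $w^{I,F}$ of translates of $w$ such that, for every $\varepsilon>0$,*
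$$\|F\|_{L^6(w)}\lesssim_\varepsilon R^{\frac{1-\alpha}6+\varepsilon}\Big(\sum_{I\in\mathbb I}\|P_IF\|_{L^6(w^{I,F})}^2\Big)^{1/2}.$$

As is implicit in [S], the strips $I\times\mathbb R$ cover the spectrum of $F$, and the constant may depend on $D,D_1,D_2$ and the overlap. We take $F\in L^p$ for some $1<p<\infty$, so that the $P_IF$ are defined. Being band-limited, they are then bounded.

### Previous work

The only earlier proof of Theorem 1 that I know is Schippa's. It carries the weight through the whole Bourgain–Demeter iteration. This requires a fractal bilinear Kakeya estimate, wave packet decompositions with tail estimates, weighted ball inflation, weighted local orthogonality, and stability of the class of weights under parabolic rescaling.

The case $w=1$, $\alpha=1$ is the decoupling theorem of Bourgain and Demeter [BD] for the parabola. For this unweighted case there are shorter proofs of two kinds.

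* Li [L] adapted Wooley's efficient congruencing [W]. Li's argument was streamlined by Guo, Li, Yung and Zorin-Kranich [GLYZ] and in Tao's notes [T].
* Cushman, Demeter and Wu [CDW1, CDW2] recently gave a proof based on interlacing of triple sums and an estimate for planar sectors.

These works do not treat fractal weights.

### What is new

We prove the following stronger theorem. Put $\chi_L=L^{-2}\mathbf 1_{[-L/2,L/2]^2}$ and, for $k\in\mathbb Z$,
$$\theta_k=\{(\xi,\eta):\ |\xi|\le2,\ \ |N\xi-k|\le1,\ \ |\eta-\xi^2|\le4/R\}.$$
The set $\theta_k$ lies in $[-8,8]^2$ and is empty for $|k|>3N$.

**Theorem 2.** *There is a probability density $\rho$ on $\mathbb R^2$, depending only on $R$, with the following property. Let $\Lambda\ge1$, and let $w\ge0$ be measurable with*
$$\chi_1*w\le\Lambda\,(\chi_R*w).\tag{1}$$
*Put $W=\rho*w$. Let $F=\sum_kF_k$, where $F_k$ is bounded and has spectrum in $\theta_k$. Then for every $\varepsilon>0$,*
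$$\|F\|_{L^6(w)}\le C_\varepsilon\,\Lambda^{1/6}R^\varepsilon\Big(\sum_k\|F_k\|_{L^6(W)}^2\Big)^{1/2},$$
*where $C_\varepsilon$ depends only on $\varepsilon$.*

The new observation is that the fractal structure need not enter the iteration. Hypotheses (H2) and (H3) imply (1) with $\Lambda\lesssim_\varepsilon R^{1-\alpha+\varepsilon}$, and the whole factor $R^{(1-\alpha)/6}$ is the cost of replacing $w$ by $W$. This also improves the result in three ways.

1. The single comparison (1) replaces (H1)–(H3). Theorem 2 needs neither doubling nor product structure.
2. The weight on the right depends on neither $F$ nor the frequency interval.
3. The exponent $(1-\alpha)/6$ is shown to be optimal (Section 5).

Since Theorem 1 contains the Bourgain–Demeter theorem, we do not quote that theorem. Section 3 proves decoupling in $L^6(W)$ from scratch.

The scheme of that section is known. The asymmetric integrals and the exchange of their two factors are due to Li [L]. I recall the direct Fourier-support proof of orthogonality from [T]. The pointwise dichotomy is that of Bourgain and Guth [BG].

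We arrange the scheme as one absorption argument for a fixed family of functions and a fixed weight. This removes the rescaling and the tube-adapted bump functions of [GLYZ]. It also needs no interlacing or sector estimates.

Sections 2 and 3 prove Theorem 2, and Section 4 deduces Theorem 1. Beyond elementary Fourier analysis, the only result quoted is M. Riesz's theorem, and it is needed only if the intervals in $\mathbb I$ overlap.

## 2. Smoothing the weight

Fix three even functions on $\mathbb R^2$.

* Let $\varphi$ be a Schwartz function with $\widehat\varphi=1$ on $[-9,9]^2$ and spectrum in $[-10,10]^2$.
* Let $\omega(x)=c(1+|x|)^{-3}$, normalised to have integral $1$. Then $|\varphi|\lesssim\omega\asymp\omega*\chi_1$.
* Let $\psi\ge0$ be a Schwartz function of integral $1$, with spectrum in the unit disc and $\psi(x)\gtrsim1$ for $|x|\le1$. A multiple of $|\widehat b|^2$ will do, where $b\ge0$ is an even smooth bump supported in $\{|\zeta|<1/2\}$.

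Put $\psi_R=R^{-2}\psi(\cdot/R)$, so that $\chi_R\lesssim\psi_R$. Define
$$\rho=\psi_R*\omega,\qquad W=\rho*w.$$

We need two properties of $W$. First, (1) gives
$$|\varphi|*w\lesssim\omega*\chi_1*w\le\Lambda\,\omega*\chi_R*w\lesssim\Lambda W.$$
Since $F=F*\varphi$, Hölder's inequality gives $|F|^6\lesssim|F|^6*|\varphi|$. Hence
$$\int|F|^6w\lesssim\int|F|^6\,(|\varphi|*w)\lesssim\Lambda\int|F|^6W.\tag{2}$$

Second, suppose that $G\in L^1(W)$ is bounded and that its spectrum misses the disc $\{|\zeta|\le1/R\}$. Then $G*\psi_R=0$, so Fubini's theorem gives
$$\int G\,W=\int(G*\psi_R)\,(\omega*w)=0.\tag{3}$$

## 3. Decoupling in $L^6(W)$

We may assume that every $\|F_k\|_{L^6(W)}$ is finite. For a bounded interval $U\subset\mathbb R$ of positive length, put
$$f_U=\sum_{k\in U}F_k,\qquad m(U)=\sum_{k\in U}\|F_k\|_{L^6(W)}^2.$$
To *cut $U$ at length $h$* means to partition it into $\lceil|U|/h\rceil$ consecutive intervals, all of length $h$ except that the last may be shorter.

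Fix $\varepsilon>0$. Let $A$ be the least constant such that
$$\int|f_U|^6W\le A\,n^\varepsilon\,m(U)^3\qquad\text{for all real }n\ge1\text{ and all }U\text{ with }|U|\le n.\tag{4}$$
The triangle and Cauchy–Schwarz inequalities give
$$\int|f_U|^6W\le\#\{k\in U:F_k\ne0\}^3\,m(U)^3,\tag{5}$$
so $A$ is finite. We may assume $A>0$.

We will bound $A$ in terms of $\varepsilon$ alone. Theorem 2 then follows from (2) and from (4) with $U=[-3N,3N]$ and $n=6N$.

### Step 1: Orthogonality

*Let $|U|\le\ell$ and $\operatorname{dist}(U,V)\ge d\ge4$, and suppose that $h:=\ell^2/d\ge1$. Cut $V$ at length $h$ into $V_1,V_2,\dots$. Then*
$$\int|f_U|^4|f_V|^2W\le101\sum_a\int|f_U|^4|f_{V_a}|^2W.\tag{6}$$

*Proof.* Suppose that $\int|f_U|^4f_{V_a}\overline{f_{V_b}}\,W\ne0$. The spectrum of a product lies in the sum of the spectra. So by (3) there are six points $(\xi_i/N,\eta_i/N^2)$ whose alternating sum has length at most $N^{-2}$. The first four lie in the spectrum of $f_U$, the fifth in that of $f_{V_a}$, and the sixth in that of $f_{V_b}$.

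Each $\xi_i$ is within distance $1$ of the corresponding interval, and
$$|\xi_i|\le2N,\qquad|\eta_i-\xi_i^2|\le4,\qquad\Big|\sum_{i=1}^6(-1)^i\xi_i\Big|\le\frac1N,\qquad\Big|\sum_{i=1}^6(-1)^i\eta_i\Big|\le1.$$
Therefore
$$\Big|\sum_{i=1}^6(-1)^i(\xi_i-\xi_1)^2\Big|=\Big|\sum_{i=1}^6(-1)^i\xi_i^2-2\xi_1\sum_{i=1}^6(-1)^i\xi_i\Big|\le25+4=29.$$

For $i\le4$ we have $|\xi_i-\xi_1|\le\ell+2\le3\ell$. So the first four terms on the left sum to at most $18\ell^2$ in absolute value. The numbers $\xi_5-\xi_1$ and $\xi_6-\xi_1$ have the same sign, and each has size at least $d-2\ge d/2$. Hence
$$d\,|\xi_5-\xi_6|\le\big|(\xi_5-\xi_1)^2-(\xi_6-\xi_1)^2\big|\le29+18\ell^2\le47\ell^2.$$
It follows that $\operatorname{dist}(V_a,V_b)\le47h+2\le49h$, and so $|a-b|\le50$.

Now expand $|f_V|^2=\sum_{a,b}f_{V_a}\overline{f_{V_b}}$, and apply $2|f_{V_a}f_{V_b}|\le|f_{V_a}|^2+|f_{V_b}|^2$ to the terms with $|a-b|\le50$. ∎

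### Step 2: Separated intervals interact weakly

*Let $s\ge1$ be an integer and let $d\ge2^{2^s}$. If $|U|,|V|\le d/2$ and $\operatorname{dist}(U,V)\ge d$, then*
$$\int|f_U|^4|f_V|^2W\le101^2\,2^{-s\varepsilon/2}\,A\,d^\varepsilon\,m(U)^2m(V).\tag{7}$$

*Proof.* For $0\le j\le s$ put $\ell_j=2^{-2^j}d$. Then $\ell_0=d/2$, $\ell_{j+1}=\ell_j^2/d$ and $\ell_s\ge1$. Let $B_j$ be the least constant such that
$$\int|f_U|^4|f_V|^2W\le B_j\,m(U)^2m(V)$$
whenever $|U|\le\ell_j$, $|V|\le d$ and $\operatorname{dist}(U,V)\ge d$. Hölder's inequality and (4) give $B_j\le Ad^\varepsilon$.

Let $j<s$, take such a pair $U,V$, and cut $V$ at length $\ell_{j+1}$. The pair $(V_a,U)$, in this order, is admissible for $B_{j+1}$. By Cauchy–Schwarz and (4),
$$\begin{aligned}\int|f_U|^4|f_{V_a}|^2W&\le\Big(\int|f_U|^6W\Big)^{1/2}\Big(\int|f_{V_a}|^4|f_U|^2W\Big)^{1/2}\\&\le(A\ell_j^\varepsilon B_{j+1})^{1/2}\,m(U)^2m(V_a).\end{aligned}$$
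Summing over $a$ and using (6), we get $B_j\le101\,(A\ell_j^\varepsilon B_{j+1})^{1/2}$.

Put $\beta_j=B_j/(101^2Ad^\varepsilon)$, so that $\beta_j\le1$. The last inequality says $\beta_j\le(2^{-\varepsilon2^j}\beta_{j+1})^{1/2}$, that is,
$$\beta_j^{\,2^{-j}}\le2^{-\varepsilon/2}\,\beta_{j+1}^{\,2^{-(j+1)}}.$$
Hence $\beta_0\le2^{-s\varepsilon/2}$, which gives (7). ∎

### Step 3: Absorption

Choose an integer $K\ge2$ and then an integer $s\ge1$, both depending only on $\varepsilon$, such that
$$6^6K^{-\varepsilon}+101^2K^8\,2^{-s\varepsilon/2}\le\tfrac12.$$
Put $n_0=K2^{2^s}$. Let $n\ge n_0$ and $|U|\le n$. Cut $U$ at length $n/K$ into at most $K$ intervals $U_i$. At every point,
$$|f_U|^6\le6^6\sum_i|f_{U_i}|^6+K^8\sum_{|i-j|\ge3}|f_{U_i}|^4|f_{U_j}|^2.\tag{8}$$

To see this, choose $i$ to maximise $|f_{U_i}|$ at that point. If $|f_{U_j}|\le|f_{U_i}|/K$ whenever $|i-j|\ge3$, then $|f_U|\le6|f_{U_i}|$. Otherwise some $j$ with $|i-j|\ge3$ has $|f_{U_j}|>|f_{U_i}|/K$, and then $|f_U|^6\le K^6|f_{U_i}|^6\le K^8|f_{U_i}|^4|f_{U_j}|^2$.

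Integrate (8) against $W$. Apply (4) to the first sum, and apply (7) with $d=2n/K\le n$ to the second. Since $\sum_{i,j}m(U_i)^2m(U_j)\le m(U)^3$, we obtain
$$\int|f_U|^6W\le\big(6^6K^{-\varepsilon}+101^2K^8\,2^{-s\varepsilon/2}\big)A\,n^\varepsilon m(U)^3\le\frac A2\,n^\varepsilon m(U)^3.$$

For $n<n_0$, (5) gives (4) with $(n_0+1)^3$ in place of $A$. By the minimality of $A$,
$$A\le\max\{A/2,\ (n_0+1)^3\}.$$
As $A$ is finite, $A\le(n_0+1)^3$. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

**The hypotheses imply (1).** Fix an integer $q\ge1$. Let $T\ge1$ be the largest power of $4$ with $T^{q+3}\le R$, so that $T>R^{1/(q+3)}/4$. Given $x=(x_1,x_2)$, let $J_L$ be the interval of length $L$ centred at $x_2$.

For $1\le j\le q$, the values $\nu=T^{-(j-1)/2}$ and $M=T^2$ are allowed in (H3), because $T^{j+3}\le R$. They give $\mu(J_{T^j})\le D_2T^{-\alpha}\mu(J_{T^{j+1}})$. Hence
$$\mu(J_1)\le\mu(J_T)\le D_2^q\,T^{-q\alpha}\mu(J_{T^{q+1}})\le(4D_2)^qR^{-\alpha+3/q}\mu(J_R).$$
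By (H2), $(\chi_1*w)(x)\le D_1\mu(J_1)$ and $\mu(J_R)\le D_1R\,(\chi_R*w)(x)$. So (1) holds with
$$\Lambda=D_1^2(4D_2)^q\,R^{1-\alpha+3/q}.$$

**Applying Theorem 2.** Choose disjoint, possibly empty, intervals $I'\subset I$ for $I\in\mathbb I$, with the same union as $\mathbb I$ up to endpoints. Assign to each $I$ an integer $k(I)$ such that $|N\xi-k(I)|\le1$ on $I$. By finite overlap, each integer is assigned $O(1)$ times.

The functions $F_k=\sum_{k(I)=k}P_{I'}F$ sum to $F$, and $F_k$ has spectrum in $\theta_k$. Taking $q$ large, Theorem 2 gives
$$\|F\|_{L^6(w)}\lesssim_\varepsilon R^{\frac{1-\alpha}6+\varepsilon}\Big(\sum_{I\in\mathbb I}\|P_{I'}F\|_{L^6(W)}^2\Big)^{1/2}.\tag{9}$$

If the intervals do not overlap, then $P_{I'}=P_I$. If they do, we use M. Riesz's theorem: Fourier projections to intervals are uniformly bounded on $L^6(\mathbb R)$. Since $\omega\asymp\omega*\chi_1$, we have $W\asymp\rho*(\chi_1*w)$, which by (H2) is comparable to a function of $x_2$ alone. Applying Riesz's theorem in $x_1$ to $P_{I'}F=P_{I'}P_IF$ gives
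$$\|P_{I'}F\|_{L^6(W)}\lesssim\|P_IF\|_{L^6(W)}.$$
So in both cases (9) holds with $P_I$ in place of $P_{I'}$.

**Passing to translates of $w$.** For each $I$ put $g(v)=\int|P_IF(x)|^6\,w(x-v)\,dx$. Then
$$\|P_IF\|_{L^6(W)}^6=\int g\,\rho .$$
If this average is finite, choose $v$ with $g(v)\ge\int g\rho$ and take $w^{I,F}=w(\cdot-v)$. If it is infinite, choose $v_j$ with $g(v_j)\ge2^j$ and take $w^{I,F}=\sum_{j\ge1}2^{-j}w(\cdot-v_j)$.

In both cases $\|P_IF\|_{L^6(W)}\le\|P_IF\|_{L^6(w^{I,F})}$. This proves Theorem 1, without using (H1). ∎

## 5. Two complements

Neither complement is needed for the proof above.

### One countable convex combination works for all $I$ and $F$

Let $G=P_IF$. The Schwartz function $v\mapsto G(x+v)\varphi(u-v)$ has spectrum in $[-18,18]^2\subset(-8\pi,8\pi)^2$. Poisson summation therefore gives
$$G(x+u)=\frac1{16}\sum_{v\in\frac14\mathbb Z^2}G(x+v)\,\varphi(u-v).$$
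Take sixth powers, apply Hölder's inequality, and integrate against $w(x)\,dx$. This gives $g(u)\lesssim\sum_vg(v)|\varphi(u-v)|$. Hence
$$\int g\rho\lesssim\sum_va_v\,g(v),\qquad\text{where }a_v=(\rho*|\varphi|)(v)\text{ and }\sum_va_v\lesssim1.$$
So in Theorem 1 every $w^{I,F}$ may be taken equal to $\sum_va_v\,w(\cdot-v)\big/\sum_va_v$. The coefficients depend only on $R$.

### The exponent $(1-\alpha)/6$ is sharp

Here constants may depend on $\alpha$. Take $w(x)=(1+|x_2|)^{\alpha-1}$ and $d\mu=(1+|t|)^{\alpha-1}dt$. Then (H2) holds with $D_1=1$.

For $|J|\ge1$ we have $\mu(J)\asymp|J|\,(|J|+\operatorname{dist}(0,J))^{\alpha-1}$. So for $J\subset J'$ with $|J|\ge1$,
$$\frac{|J|}{|J'|}\lesssim\frac{\mu(J)}{\mu(J')}\lesssim\Big(\frac{|J|}{|J'|}\Big)^\alpha.$$
This gives (H1) and (H3) uniformly in $R$.

Let $N\ge4$ be an integer, and let $\mathbb I$ consist of the intervals $[k/N,(k+1)/N]$ in $[-1,1]$. With $c_k=(k+\frac12)/N$, put
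$$F(x)=\psi(x/R)\sum_{k=0}^{N-1}e^{i(c_kx_1+c_k^2x_2)}.$$
On the unit square centred at $(2\pi Nj,0)$, where $j\in\mathbb Z$ and $|j|\le N/7$, every phase is within $1$ of $\pi j$ modulo $2\pi$. So $|F|\gtrsim N$ and $w\gtrsim1$ on these squares, and $\|F\|_{L^6(w)}^6\gtrsim N^7$.

On the other hand, $|P_IF|\le\psi(\cdot/R)$, and every square of side $R$ has $w$-measure $O(R^{1+\alpha})$. So for any convex combinations $w^{I,F}$ of translates of $w$,
$$\Big(\sum_I\|P_IF\|_{L^6(w^{I,F})}^2\Big)^3\lesssim N^3R^{1+\alpha}=N^7R^{-(1-\alpha)}.$$
The constant in Theorem 1 is therefore at least $c_\alpha R^{(1-\alpha)/6}$.
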